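\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\rind}{r_{\mathrm{ind}}}
\newcommand{\srind}{\hat r_{\mathrm{ind}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Polynomial lower bounds for induced Ramsey numbers\\ of degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
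\maketitle

\begin{abstract}
The induced Ramsey number $\rind(H)$ and the induced size-Ramsey number $\srind(H)$ are the least number of vertices and of edges, respectively, in a graph every $2$-edge-colouring of which has a monochromatic induced copy of $H$. By Lee's solution of the Burr--Erd\H{o}s conjecture, $n$-vertex graphs of bounded degeneracy have ordinary Ramsey number $O(n)$, and hence size-Ramsey number $O(n^2)$. In 2008, Fox and Sudakov used the regularity lemma to show that their induced Ramsey numbers need not be linear. We prove that both bounds fail in the induced setting by a power of $n$: for absolute constants $d$ and $c>0$, there are $d$-degenerate $n$-vertex graphs $H$ with $\rind(H)\ge n^{1+c}$ and $\srind(H)\ge n^{2+c}$. The main step is to show that a suitable random degenerate graph, unlike a matching, admits no dense Ruzsa--Szemer\'edi graph. For this we combine an encoding argument with the spectral theory of small-set expanders.
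\end{abstract}

\section{Introduction}

A graph $G$ is \emph{Ramsey} for $H$ if every red/blue colouring of $E(G)$ has a monochromatic copy of $H$. It is \emph{induced Ramsey} for $H$ if this copy can always be chosen to be an induced subgraph of $G$. The Ramsey number $r(H)$ and the size-Ramsey number $\hat r(H)$ are the minimum number of vertices and of edges in a Ramsey graph for $H$. Their induced versions are denoted by $\rind(H)$ and $\srind(H)$. These are finite by theorems of Deuber~\cite{Deuber}, Erd\H{o}s, Hajnal and P\'osa~\cite{EHP} and R\"odl~\cite{Rodl}.

How much does it cost to insist on an induced copy? For the densest graphs, the cost is now known to be at most a constant factor in the exponent. Indeed, Arag\~ao, Campos, Dahia, Filipe and Marciano~\cite{ACDFM} proved that $\rind(H)\le 2^{O(n)}$ for every $n$-vertex graph $H$, as conjectured by Erd\H{o}s, and Nenadov~\cite{Nenadov} obtained an induced version of the Erd\H{o}s--Szekeres bound.

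The picture for sparse graphs is far less complete. A graph is \emph{$d$-degenerate} if each of its subgraphs has a vertex of degree at most $d$. Burr and Erd\H{o}s~\cite{BE} conjectured that $r(H)=O_d(n)$ for all $d$-degenerate $n$-vertex graphs $H$. This was proved for bounded degree graphs by Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST}, and in general by Lee~\cite{Lee}; see~\cite{CL} for a recent improvement of the dependence on $d$. In particular, all such graphs satisfy $\hat r(H)=O_d(n^2)$.

In the induced setting, linear bounds hold for several special classes. Haxell, Kohayakawa and {\L}uczak~\cite{HKL} proved one for cycles, and Brada\v{c}, Dragani\'c and Sudakov~\cite{BDS} made its dependence on the number of colours effective. Linear bounds for bounded degree trees were obtained by Gir\~ao and Hurley~\cite{GH}, and for graphs of bounded degree and treewidth by Hunter and Sudakov~\cite{HS}. For general bounded degree graphs {\L}uczak and R\"odl~\cite{LR} gave a polynomial bound. Fox and Sudakov~\cite{FS} showed that $\rind(H)\le n^{O(d\log\chi)}$ whenever $H$ is $d$-degenerate with chromatic number $\chi\ge2$.

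Lower bounds which go beyond $\rind(H)\ge r(H)$ are scarce. Fox and Sudakov~\cite{FS} found trees, containing both a large star and a large induced matching, for which $\rind(H)/n$ tends to infinity. Very recently, Axenovich~\cite{Ax} gave graphs with $\rind(H)/r(H)=\Omega(n/\log^2n)$, but their degeneracy is of order $\log n$. These results leave open whether the Burr--Erd\H{o}s conjecture holds for induced copies up to a factor of $n^{o(1)}$. Our main theorem shows that it does not.

\begin{theorem}\label{thm:main}
There are absolute constants $d$ and $c>0$ such that for all large enough $n$, some $d$-degenerate $3$-colourable graph $H$ on $n$ vertices satisfies
\begin{enumerate}[label=\alph*)]
\item $\rind(H)\ge n^{1+c}$, and
\item $\srind(H)\ge n^{2+c}$.
\end{enumerate}
\end{theorem}

Thus both induced parameters exceed their ordinary counterparts by a power of $n$. To our knowledge, no such separation was previously known for graphs of bounded degeneracy.

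There is a natural obstacle to a bound of this kind. If $H$ contains a large star, then a host graph must contain many edge-disjoint induced copies of the rest of $H$, and one would like to show that there is no room for them. For matchings, the theorem of Ruzsa and Szemer\'edi~\cite{RuSz} gives a superlinear bound in this way. It cannot give a polynomial one, since there are graphs on $n^{1+o(1)}$ vertices with $n$ edge-disjoint induced matchings of size $n$. By a result of Alon, Moitra and Sudakov~\cite{AMS}, such graphs can even be nearly complete. Our second result, which is the heart of the proof, is that these constructions have no analogue for general degenerate graphs.

\begin{theorem}\label{thm:RS}
There are absolute constants $d$ and $c>0$ such that for all large enough $n$, there is a $d$-degenerate graph $F$ on $n$ vertices with the following property. No graph on at most $n^{1+c}$ vertices contains $n^{1-c}$ edge-disjoint induced copies of $F$.
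\end{theorem}

The constants we obtain are very poor, and we have chosen them only to make the inequalities easy to check. Floors and ceilings are left out where they make no difference. We write $\Delta(G)$ and $e(G)$ for the maximum degree and the number of edges of $G$, and $\|\cdot\|$ for the Euclidean norm and the corresponding operator norm.

\section{Proof outline}\label{sec:outline}

Our graph $F$ consists of $m$ disjoint edges, called \emph{blades}, and a set of $w=m^{0.95}$ \emph{hubs}. Both endpoints of each blade, its \emph{tips}, are joined to a constant number of random hubs. We obtain $H$ by adding a vertex adjacent to all the tips. A simple colouring shows that a small host for $H$ contains a graph $G$ on about $m$ vertices with about $m$ induced copies of $F$ which are close to being edge-disjoint. We will use $G$ to describe many of the random choices in $F$ with too few bits. Random target graphs were used for lower bounds on size-Ramsey numbers by Tikhomirov~\cite{Tikh}, building on a counting argument of R\"odl and Szemer\'edi~\cite{RoSz}. The difficulty here is that $G$ is dense, so it carries far more information than $F$ does.

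We therefore replace $G$ by a \emph{sketch}. Each vertex $x$ gets a label of length $p$, to be used when it is a hub, and a label of length $q$, to be used when it is a tip. From the labels alone, one should be able to narrow down the hubs adjacent to a given tip in a given copy to a polynomially small fraction of all hubs. Now write down the hub labels of $J$ random copies, and the tip labels of a random $1/J$ fraction of the vertices. Since the copies share few edges, each blade appears in many different places, so we see a good proportion of the blades. This sampling step is in the spirit of the lower bound of Katz and Trevisan~\cite{KT} for locally decodable codes. The description has length about $Jwp+mq/J$, which is much less than $m$ for a suitable $J$ if $pq$ is much less than $m/w$.

The labels come from the fact that the copies are induced: two vertices which appear together in many copies cannot be adjacent. This suggests labelling a vertex by the copies in a random sample which contain it. Unfortunately, a typical vertex may be a hub in only a $w/m$ fraction of the copies, so this gives $pq$ slightly \emph{larger} than $m/w$.

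We get past this threshold by a dichotomy. Suppose first that some small set of vertices contains a noticeable proportion of the hubs of many copies. Then sampling only these copies gives shorter labels, and we are done. Otherwise, the random walk which moves between copies through common hubs expands small sets almost perfectly. An argument of Arora, Barak and Steurer~\cite{ABS} then shows that this walk has few large eigenvalues, and projecting onto the corresponding eigenvectors again gives short labels.

In Section~\ref{sec:target} we construct $F$ and $H$. In Section~\ref{sec:host} we extract the copies of $F$ from a host graph. Section~\ref{sec:proof} shows that these copies cannot exist, and Section~\ref{sec:concl} discusses what remains open.

\section{Target graph}\label{sec:target}

Throughout the paper, $m$ is a sufficiently large integer, and asymptotic notation refers to $m\to\infty$. We fix the constants
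\[
\gamma_1=10^{-3},\qquad \gamma_2=10^{-13},\qquad \eps=10^{-14},\qquad k=5/\gamma_2,
\]
and we set
\[
w=m^{0.95},\qquad b=m/w=m^{0.05},\qquad T=m^{1-11\gamma_2}.
\]
Several statements will be used for both values $\gamma\in\{\gamma_1,\gamma_2\}$. For these we write $h(\gamma)=5/\gamma$, which is an integer not exceeding $k$.

Let $U$ be a set of $w$ hubs. Our graphs are determined by a choice of hubs $\xi_{i,1},\dots,\xi_{i,k}\in U$, not necessarily distinct, for each $i\in[m]$. We call them the \emph{hubs of $i$}. The following definition describes what it means to have learned something about them.

\begin{defn}
A set $R\subseteq U$ \emph{$\gamma$-catches} $i\in[m]$ if $|R|\le m^{-\gamma}w$ and $\xi_{i,1},\dots,\xi_{i,h(\gamma)}\in R$.
\end{defn}

A \emph{$q$-label} is a vector in $\mathbb Z^q$ whose entries are at most $m^5$ in absolute value. It is \emph{$p$-sparse} if it has at most $p$ non-zero entries. The last property below says that sets defined by short labels cannot catch many indices.

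\begin{lemma}\label{lem:target}
The hubs $\xi_{i,t}$ can be chosen so that the following hold for both $\gamma\in\{\gamma_1,\gamma_2\}$, where $h=h(\gamma)$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every $u\in U$ is a hub of at least one and at most $2kb$ indices $i\in[m]$.
\item\label{P2} If $U'\subseteq U$ and $(|U'|/w)^h\ge m^{-0.01}$, then at least $\frac12(|U'|/w)^hm$ indices $i$ satisfy $\xi_{i,1},\dots,\xi_{i,h}\in U'$.
\item\label{P3} Let $1\le p,q,J\le m$ and $0\le s\le m^2$ be integers. For each $j\in[J]$, let $U^{j}\subseteq U$ and let $f_{j,u}$, $u\in U^j$, be $p$-sparse $q$-labels. Let $g_1,\dots,g_s$ be $q$-labels. Then at most $8(Jwp+sq)$ indices $i$ are $\gamma$-caught by at least one of the sets
\[
R_{j,t}=\{u\in U^j:\ip{f_{j,u}}{g_t}\le0\},\qquad j\in[J],\ t\in[s].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the $\xi_{i,t}$ independently and uniformly from $U$. We show that each property holds with probability $1-o(1)$.

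The number of indices with a given hub is binomial with mean between $b$ and $kb$, so \ref{P1} follows from the Chernoff bound and a union bound. The number of indices counted in \ref{P2} is binomial with mean at least $m^{0.99}$. Hence \ref{P2} fails with probability at most $2^w\exp(-m^{0.99}/8)=o(1)$.

For \ref{P3}, fix $p,q,J,s$ and put $L=Jwp+sq$. For each $(j,u)$, either $u\notin U^j$ or we must choose $f_{j,u}$, which gives at most $1+(q(2m^5+1))^p\le m^{7p}$ possibilities. For each $g_t$ there are at most $m^{7q}$ possibilities. Altogether, there are at most $m^{7L}$ choices of the sets and labels. For a fixed choice, each index is caught with probability at most $Js\cdot m^{-\gamma h}\le m^{-2}$, independently of the others. So the probability that at least $8L$ indices are caught is at most $m^{8L}m^{-16L}=m^{-8L}$. As $L\ge w$, the property fails for the given $p,q,J,s$ with probability at most $m^{-w}$. There are only $O(m^5)$ such quadruples.
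\end{proof}

Fix hubs as in Lemma~\ref{lem:target}. The graph $F$ consists of the independent set $U$ together with $2m$ further vertices $v_i,v_i'$, $i\in[m]$, which we call tips. For each $i$ we add the blade $v_iv_i'$, and we join both $v_i$ and $v_i'$ to all the hubs of $i$. By \ref{P1},
\begin{equation}\label{eq:F}
\Delta(F)\le4kb\qquad\text{and}\qquad e(F)\le(2k+1)m.
\end{equation}
The graph $H$ is obtained from $F$ by adding an \emph{apex} adjacent to the $2m$ tips. It is connected by \ref{P1}. The hubs and the apex form an independent set, the tips induce a matching, and each tip has degree at most $k+2$. Hence $H$ is $3$-colourable and $(k+2)$-degenerate.

\section{Host graph}\label{sec:host}

The hubs of $F$ have large degree, so we cannot quite force a host graph to contain $T$ edge-disjoint copies of $F$. The following weaker structure will be enough.

\begin{defn}[Near-packing]
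A \emph{near-packing} in a graph $G$ is a sequence $F_1,\dots,F_T$ of induced copies of $F$ in $G$, together with a set $W\subseteq V(G)$ of size at most $m^{1-10\gamma_2}$, such that
\begin{enumerate}[label=(\Alph*)]
\item\label{A} every edge of $G$ belongs to $F_z$ for at most $m^{0.1}$ indices $z$, and
\item\label{B} every edge with no endpoint in $W$ belongs to $F_z$ for at most one index $z$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:host}
Let $\Gamma$ be induced Ramsey for $H$, and let $V$ be the set of vertices of degree at least $2m$ in $\Gamma$. Then $G=\Gamma[V]$ has a near-packing.
\end{lemma}

\begin{proof}
We first show that for every subgraph $Q\subseteq G$ with $\Delta(Q)<m$, there is an induced copy of $F$ in $G$ which uses no edge of $Q$. Colour red the edges of $Q$ and all edges with exactly one endpoint in $V$, and colour the other edges of $\Gamma$ blue. Consider a monochromatic induced copy of $H$. Its apex lies in $V$.

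Suppose that the copy is red. The apex has fewer than $m$ red neighbours in $V$, so some blade has both tips outside $V$. This blade is blue, a contradiction. Hence the copy is blue. Since $H$ is connected and no blue edge leaves $V$, the copy lies in $G$, and deleting its apex gives the required copy of $F$.

We now choose $F_1,\dots,F_T$ in turn. Let $G_z=F_1\cup\dots\cup F_{z-1}$, and let $W_z$ be the set of vertices of degree at least $m/2$ in $G_z$. Let $Q_z$ consist of the edges of $G_z$ with no endpoint in $W_z$, together with the edges of all copies $F_{z'}$ with $z-m^{0.9}\le z'<z$. By~\eqref{eq:F}, we have $\Delta(Q_z)\le m/2+4kb\,m^{0.9}<m$. So we can take $F_z$ to be an induced copy of $F$ which uses no edge of $Q_z$.

The indices of two copies with a common edge differ by more than $m^{0.9}$. Hence each edge is used at most $1+T/m^{0.9}\le m^{0.1}$ times, proving \ref{A}. Let $W=W_{T+1}$. This set contains every $W_z$, which gives \ref{B}. Finally, $|W|\le4e(G_{T+1})/m\le4(2k+1)T\le m^{1-10\gamma_2}$.
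\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:RS}}\label{sec:proof}

Both theorems are consequences of the following statement.

\begin{proposition}\label{prop:main}
No graph on at most $m^{1+\eps}$ vertices has a near-packing.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:RS}]
Let $d=k+2$ and $c=\eps/2$. Given a large $n$, take $m=\lfloor n/3\rfloor$, so that $F$ and $H$ have at most $n$ vertices. It is enough to prove the stated bounds for these two graphs, since the bounds remain valid when isolated vertices are added.

Let $\Gamma$ be induced Ramsey for $H$. By Lemma~\ref{lem:host} and Proposition~\ref{prop:main}, it has more than $m^{1+\eps}\ge n^{1+c}$ vertices of degree at least $2m$. Therefore it also has more than $m^{2+\eps}\ge n^{2+c}$ edges. This proves Theorem~\ref{thm:main}.

Any $T$ edge-disjoint induced copies of $F$ form a near-packing with $W=\emptyset$. As $T\le n^{1-c}$ and $n^{1+c}\le m^{1+\eps}$, Theorem~\ref{thm:RS} follows as well.
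\end{proof}

The rest of this section proves Proposition~\ref{prop:main}. We first define sketches and show that they cannot exist. From this we deduce that small sets contain few hubs, and then that a certain matrix has few large eigenvalues. Finally, we use these eigenvalues to build a sketch after all.

\subsection{Setting up}

Suppose for a contradiction that $G$ has vertex set $V$ of size $N\le m^{1+\eps}$, and that $F_1,\dots,F_T$ and $W$ form a near-packing in $G$. For $z\in[T]$, fix an isomorphism $\phi_z\colon F\to F_z$. Let $U_z=\phi_z(U)$, and let $B_z$ be the image of the set of tips. Thus $|U_z|=w$ and $|B_z|=2m$. For $\cS\subseteq[T]$ and $x\in V$, let
\[
\deg_\cS(x)=|\{z\in\cS:x\in U_z\}|,\qquad\text{so that}\qquad\sum_{x\in V}\deg_\cS(x)=|\cS|w.
\]
When $\deg_\cS(x)>0$, we also define, for $y\in V$,
\[
\pi_\cS(x,y)=\frac{|\{z\in\cS:x\in U_z,\ y\in B_z\}|}{\deg_\cS(x)}.
\]
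We drop the subscript when $\cS=[T]$. Note that $\deg(x)$ does not denote the degree in $G$.

If an induced copy contains both endpoints of an edge, then it contains that edge. So \ref{A} has the following consequence, which is our only use of the copies being induced.

\begin{observation}\label{obs:rare}
If $xy\in E(G)$, then at most $m^{0.1}$ indices $z$ satisfy $x\in U_z$ and $y\in B_z$.
\end{observation}

\begin{defn}[Sketch]
Let $\gamma\in\{\gamma_1,\gamma_2\}$. Suppose we are given sets $\cS\subseteq[T]$ and $X\subseteq V$, positive integers $p$ and $q$, a $p$-sparse $q$-label $f(x)$ for each $x\in X$, and a $q$-label $g(y)$ for each $y\in V$. For $z\in\cS$ and $y\in V$, put
\[
R(z,y)=\{u\in U:\phi_z(u)\in X\text{ and }\ip{f(\phi_z(u))}{g(y)}\le0\}.
\]
A pair $(z,i)\in\cS\times[m]$ is \emph{good} if both $R(z,\phi_z(v_i))$ and $R(z,\phi_z(v'_i))$ $\gamma$-catch $i$. These data form a \emph{$\gamma$-sketch} if
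\[
|\cS|\ge m^{0.8},\qquad pq\le b\,m^{-3\gamma},\qquad\text{and at least $m^{1-\gamma}|\cS|$ pairs are good.}
\]
\end{defn}

\begin{lemma}\label{lem:nosketch}
There is no $\gamma$-sketch for either $\gamma\in\{\gamma_1,\gamma_2\}$.
\end{lemma}

\begin{proof}
Suppose there is one. Call a vertex $y$ \emph{heavy} for $i\in[m]$ if $y\in\{\phi_z(v_i),\phi_z(v_i')\}$ for more than $m^{0.7}$ indices $z\in[T]$. At most $2m^{0.3}$ vertices are heavy for $i$, and they span at most $2m^{0.6}$ edges. By \ref{A}, there are therefore at most $2m^{0.7}$ indices $z$ for which both $\phi_z(v_i)$ and $\phi_z(v_i')$ are heavy for $i$. Discard all such pairs $(z,i)$. There are at most $2m^{1.7}\le2m^{0.9}|\cS|$ of them, so the set $\mathcal C$ of remaining good pairs has size at least $m^{1-\gamma}|\cS|/2$.

For each $(z,i)\in\mathcal C$, fix a vertex $y(z,i)\in\{\phi_z(v_i),\phi_z(v_i')\}$ which is not heavy for $i$. Let $\alpha_i$ be the fraction of $z\in\cS$ with $(z,i)\in\mathcal C$, so that $\sum_i\alpha_i\ge m^{1-\gamma}/2$.

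Set $J=\lceil qm^{3\gamma/2}\rceil$ and note that $J\le b$. Choose $z_1,\dots,z_J\in\cS$ uniformly, and form $Y\subseteq V$ by keeping each vertex with probability $1/J$, with all choices independent. Fix $i$, and let $E_j$ be the event that $(z_j,i)\in\mathcal C$ and $y(z_j,i)\in Y$. Then $\Pr[E_j]=\alpha_i/J$. For $j\ne j'$, distinguishing whether or not $y(z_j,i)=y(z_{j'},i)$ gives
\[
\Pr[E_j\cap E_{j'}]\le\frac{\alpha_i^2}{J^2}+\alpha_i\cdot\frac{m^{0.7}}{|\cS|}\cdot\frac1J.
\]
By the Bonferroni inequality,
\[
\Pr\Big[\bigcup_jE_j\Big]\ge\alpha_i-\frac{\alpha_i^2}2-\frac{\alpha_iJm^{-0.1}}2\ge\frac{\alpha_i}4.
\]
Let $Z$ be the number of indices $i$ which are $\gamma$-caught by some set $R(z_j,y)$ with $j\in[J]$ and $y\in Y$. We have shown that $\E Z\ge m^{1-\gamma}/8$.

On the other hand, these sets have the form considered in \ref{P3}, with $U^j=\{u\in U:\phi_{z_j}(u)\in X\}$, $f_{j,u}=f(\phi_{z_j}(u))$ and $s=|Y|$. So $Z\le8(Jwp+|Y|q)$ for every outcome, and hence
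\[
\E Z\le8\Big(Jwp+\frac{Nq}J\Big)\le16m^{1-3\gamma/2}+8m^{1+\eps-3\gamma/2}.
\]
Since $\eps<\gamma/2$, the two bounds on $\E Z$ are incompatible.
\end{proof}

\subsection{Small sets contain few hubs}

For $\gamma\in\{\gamma_1,\gamma_2\}$, let $\rho(\gamma)=m^{-\gamma^2/10}$. This is chosen so that $\rho(\gamma)^{h(\gamma)}=m^{-\gamma/2}$.

\begin{lemma}\label{lem:small}
Let $\gamma\in\{\gamma_1,\gamma_2\}$, and let $X_0\subseteq V$ satisfy $|X_0|\le m^{1-10\gamma}$. Then fewer than $m^{0.8}$ indices $z$ satisfy $|U_z\cap X_0|\ge\rho(\gamma)w$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(\gamma)$, $h=h(\gamma)$ and $M=m^{1-10\gamma}$. Let $\cS$ be the set of indices in question, and suppose that $|\cS|\ge m^{0.8}$. We will construct a $\gamma$-sketch.

Let $X_1$ be the set of $x\in X_0$ with $\deg_\cS(x)\ge\rho w|\cS|/(4M)$. Then $\sum_{z\in\cS}|U_z\cap(X_0\setminus X_1)|\le\rho w|\cS|/4$, so at least half of the indices $z\in\cS$ satisfy $|U_z\cap X_1|\ge\rho w/2$. Call a pair $(z,i)\in\cS\times[m]$ \emph{promising} if $\phi_z$ maps $\xi_{i,1},\dots,\xi_{i,h}$ into $X_1$. Since $(\rho/2)^h\ge m^{-0.01}$, property \ref{P2} shows that the number of promising pairs is at least
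\begin{equation}\label{eq:promising}
\frac{|\cS|}2\cdot\frac12\Big(\frac\rho2\Big)^hm=2^{-h-2}m^{1-\gamma/2}|\cS|.
\end{equation}

Set $p=m^{3\gamma}$ and $q=8pM/(\rho w)$. Then $pq=8b\,m^{-4\gamma}/\rho\le b\,m^{-3\gamma}$. Choose $z_1,\dots,z_q\in\cS$ independently and uniformly. For $x\in X_1$, let $I(x)=\{t\in[q]:x\in U_{z_t}\}$, and let $X$ be the set of $x\in X_1$ with $|I(x)|\ge p$. We define the labels as follows.
\begin{itemize}
\item For $x\in X$, the label $f(x)$ is the indicator vector of the $p$ smallest elements of $I(x)$.
\item For $y\in V$, the label $g(y)$ is the indicator vector of $\{t\in[q]:y\in B_{z_t}\}$.
\end{itemize}
A promising pair can fail to be good in two ways: one of its two sets $R(z,y)$ may be too large, or it may miss a hub. We treat these in turn.

Conditional on the set $I(x)$, the indices $z_t$ with $t\in I(x)$ are independent and uniform in $\{z\in\cS:x\in U_z\}$. So for $x\in X_1$ and $y\in V$, the probability that $x\in X$ and $\ip{f(x)}{g(y)}\le0$ is at most $(1-\pi_\cS(x,y))^p$. Using $a(1-a)^p\le1/p$ for $a\in[0,1]$, we obtain
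\[
\E\sum_{z\in\cS}\sum_{y\in B_z}|R(z,y)|\le\sum_{x\in X_1}\sum_{y\in V}\deg_\cS(x)\,\pi_\cS(x,y)\big(1-\pi_\cS(x,y)\big)^p\le\frac{|\cS|wN}p.
\]
Thus the expected number of pairs $(z,y)$ with $z\in\cS$, $y\in B_z$ and $|R(z,y)|>m^{-\gamma}w$ is at most $m^{1+\eps-2\gamma}|\cS|$. Each of them affects just one pair $(z,i)$.

Now let $(z,i)$ be promising, let $x$ be the image under $\phi_z$ of one of $\xi_{i,1},\dots,\xi_{i,h}$, and let $y\in\{\phi_z(v_i),\phi_z(v_i')\}$. As $x\in X_1$, the binomial variable $|I(x)|$ has mean at least $2p$. So $\Pr[x\notin X]\le e^{-p/4}$ by the Chernoff bound. If $x\in X$ and $\ip{f(x)}{g(y)}>0$, then $x\in U_{z_t}$ and $y\in B_{z_t}$ for some $t$. Since $xy$ is an edge, Observation~\ref{obs:rare} shows that this has probability at most $qm^{0.1}/|\cS|\le m^{-0.6}$. There are at most $2h$ choices of $(x,y)$, so the second type of failure has probability $O(m^{-0.6})$.

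Together with~\eqref{eq:promising}, this shows that the expected number of good pairs is at least
\[
\Big((1-o(1))2^{-h-2}m^{1-\gamma/2}-m^{1+\eps-2\gamma}\Big)|\cS|\ge m^{1-\gamma}|\cS|.
\]
Some outcome therefore gives a $\gamma$-sketch, contradicting Lemma~\ref{lem:nosketch}.
\end{proof}

\subsection{Counting the large eigenvalues}

We now set aside the vertices which are rarely used as hubs. Let
\[
D=Tw\,m^{-1-2\eps}\qquad\text{and}\qquad V_0=\{x\in V:\deg(x)\ge D\}.
\]
Note that $D\ge m^{0.9}$, and that
\begin{equation}\label{eq:V0}
\sum_{z\in[T]}|U_z\setminus V_0|\le ND\le m^{-\eps}Tw.
\end{equation}
Let $A$ be the $V_0\times[T]$ matrix whose $(x,z)$ entry is $(w\deg(x))^{-1/2}$ if $x\in U_z$, and $0$ otherwise. Put $P=A^{\mathsf T}A$. This matrix is symmetric, positive semidefinite and has non-negative entries. The sum of its row $z$ is $|U_z\cap V_0|/w\le1$. Hence $P$ does not increase the $\ell_1$-norm, and $\|A\|^2=\|P\|\le1$.

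The next lemma adapts the argument of Arora, Barak and Steurer~\cite{ABS} that small-set expanders have few large eigenvalues. Its version for eigenvalues close to $0$, which is the relevant one here, is due to Steurer; see~\cite{HST}. We give a full proof. Set $\lambda=m^{-100\gamma_2}$.

\begin{lemma}\label{lem:rank}
At most $9m^{0.013}$ eigenvalues of $P$, counted with multiplicity, are larger than $\lambda$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(\gamma_1)$ and $\tau=m^{12\gamma_1}/T$.

\begin{claim}\label{cl:expand}
If $v\in\mathbb R^T$ has at most $1/\tau$ non-zero entries, then $\|Av\|\le2\sqrt\rho\,\|v\|$.
\end{claim}

\begin{proof}
If a vector $v'$ is supported on $\cQ\subseteq[T]$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|Av'\|^2=\sum_{x\in V_0}\frac1{w\deg(x)}\Big(\sum_{z\in\cQ:\,x\in U_z}v'_z\Big)^2\le\sum_{z\in\cQ}(v'_z)^2\cdot\frac1w\sum_{x\in U_z\cap V_0}\frac{\deg_\cQ(x)}{\deg(x)}.
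\end{equation}
Let $\cS$ be the support of $v$, and let $X_0=\{x\in V_0:\deg_\cS(x)\ge\rho\deg(x)\}$. Then
\[
|X_0|\le\frac{|\cS|w}{\rho D}\le\frac{m^{1+2\eps-12\gamma_1}}\rho\le m^{1-10\gamma_1}.
\]
By Lemma~\ref{lem:small}, the set $\cS_1=\{z\in\cS:|U_z\cap X_0|\ge\rho w\}$ has size less than $m^{0.8}$. Write $v=v^{(1)}+v^{(2)}$, where $v^{(1)}$ is supported on $\cS_1$ and $v^{(2)}$ on $\cS\setminus\cS_1$.

For $\cQ=\cS_1$, every ratio in~\eqref{eq:CS} is at most $m^{0.8}/D\le m^{-0.1}$. So $\|Av^{(1)}\|^2\le m^{-0.1}\|v\|^2$. For $\cQ=\cS\setminus\cS_1$ and $z\in\cQ$, fewer than $\rho w$ vertices of $U_z$ lie in $X_0$, and each other vertex of $U_z\cap V_0$ has ratio less than $\rho$. So $\|Av^{(2)}\|^2\le2\rho\|v\|^2$. The claim follows from the triangle inequality, as $m^{-0.1}=o(\rho)$.
\end{proof}

Now let $v$ be a non-negative vector with $\|v\|_1\le1$. At most $1/\tau$ of its entries exceed $\tau$, and the remaining entries form a vector of Euclidean norm at most $\sqrt\tau$. Applying Claim~\ref{cl:expand} to the large entries, we get
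\[
\|Pv\|\le\|Av\|\le2\sqrt\rho\,\|v\|+\sqrt\tau.
\]
The vector $Pv$ is again non-negative with $\ell_1$-norm at most $1$, so we may iterate. Take $j=20/\gamma_1^2$, a constant for which $\rho^{j/2}=1/m$. Since $2\sqrt\rho\le1/2$ and $\tau\ge1/m$, each standard basis vector $e_z$ satisfies
\[
\|P^je_z\|\le(2\sqrt\rho)^j+2\sqrt\tau\le3\sqrt\tau.
\]
It follows that $\operatorname{tr}P^{2j}=\sum_z\|P^je_z\|^2\le9m^{12\gamma_1}$. So at most $9m^{12\gamma_1}\lambda^{-2j}$ eigenvalues exceed $\lambda$. As $\lambda^{-2j}=m^{0.0004}$, the lemma follows.
\end{proof}

\subsection{Building a sketch and finishing the proof}

We now construct a $\gamma_2$-sketch with $\cS=[T]$ and $X=V_0$. Write $\gamma=\gamma_2$ and $\theta=m^{-2\gamma}$, and recall that $h(\gamma)=k$. The idea is that $\pi(x,y)$ is tiny on edges and is much larger on most non-edges of a copy, and that this difference survives a low-rank approximation.

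\medskip\noindent\textbf{The approximation.}
For $x\in V_0$, let $a_x\in\mathbb R^T$ be the indicator vector of $\{z:x\in U_z\}$ divided by $\deg(x)$. For $y\in V$, let $\chi_y$ be the indicator vector of $\{z:y\in B_z\}$. Then $\pi(x,y)=\ip{a_x}{\chi_y}$. Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $P$ with eigenvalue larger than $\lambda$, and let $\ell$ be its rank. Define $\tilde\pi(x,y)=\ip{\Pi a_x}{\Pi\chi_y}$.

For every vector $v$ we have $(Av)_x=\sqrt{\deg(x)/w}\,\ip{a_x}v$. Hence, for each $y\in V$,
\[
\sum_{x\in V_0}\frac{\deg(x)}w\big(\pi(x,y)-\tilde\pi(x,y)\big)^2=\|A(\chi_y-\Pi\chi_y)\|^2\le\lambda\|\chi_y\|^2.
\]
Call $(x,y)\in V_0\times V$ \emph{accurate} if $|\pi(x,y)-\tilde\pi(x,y)|\le\theta$, and let $\mathcal I$ be the set of pairs in $V_0\times V$ which are not accurate. Summing over $y$ and using $\sum_y\|\chi_y\|^2=2mT$, we obtain
\begin{equation}\label{eq:inacc}
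\sum_{(x,y)\in\mathcal I}\deg(x)\le2\lambda\theta^{-2}mTw=2m^{1-96\gamma}Tw.
\end{equation}
Each term on the left is at least $D$, and $Tm=m^{2-11\gamma}$. Therefore
\begin{equation}\label{eq:inacc2}
|\mathcal I|\le2m^{2+2\eps-96\gamma}=o(Tm).
\end{equation}

\medskip\noindent\textbf{The labels.}
Identify the range of $\Pi$ with $\mathbb R^\ell$ using an orthonormal basis. Obtain $f'(x),g'(y)\in\mathbb Z^\ell$ by rounding down the coordinates of $m^2\Pi a_x$ and $m^2\Pi\chi_y$. Since $\|a_x\|\le1$, $\|\chi_y\|\le\sqrt m$ and $\ell\le m$, we have $|m^{-4}\ip{f'(x)}{g'(y)}-\tilde\pi(x,y)|\le2/m$. Add one more coordinate by setting
\[
f(x)=\big(f'(x),1\big)\qquad\text{and}\qquad g(y)=\big(g'(y),-\lfloor3\theta m^4\rfloor\big).
\]
These are valid labels with $p=q=\ell+1$, and $pq\le m^{0.03}\le b\,m^{-3\gamma}$ by Lemma~\ref{lem:rank}. For every accurate pair $(x,y)$,
\begin{equation}\label{eq:test}
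\pi(x,y)\le\theta\quad\Longrightarrow\quad\ip{f(x)}{g(y)}\le0\quad\Longrightarrow\quad\pi(x,y)\le5\theta.
\end{equation}

\medskip\noindent\textbf{Most sets $R(z,y)$ are small.}
By the second implication in~\eqref{eq:test} and by~\eqref{eq:inacc},
\[
\sum_{z\in[T]}\sum_{y\in B_z}|R(z,y)|=\sum_{\substack{(x,y)\in V_0\times V\\ \ip{f(x)}{g(y)}\le0}}\deg(x)\,\pi(x,y)\le5\theta\,TwN+2m^{1-96\gamma}Tw.
\]
So the number of pairs $(z,i)$ for which $R(z,\phi_z(v_i))$ or $R(z,\phi_z(v_i'))$ has more than $m^{-\gamma}w$ elements is at most $(5m^{\eps-\gamma}+2m^{-95\gamma})Tm=o(Tm)$.

\medskip\noindent\textbf{Most sets $R(z,y)$ contain the right hubs.}
We discard three kinds of pairs $(z,i)$.
\begin{itemize}
\item Those for which $\phi_z$ maps a hub of $i$ into $W\cup(V\setminus V_0)$. Lemma~\ref{lem:small}, applied with $\gamma_2$ and $X_0=W$, gives $\sum_z|U_z\cap W|\le m^{0.8}w+\rho(\gamma_2)Tw=o(Tw)$. By~\eqref{eq:V0} and \ref{P1}, we thus discard at most $2kb\cdot o(Tw)=o(Tm)$ pairs.
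\item Those for which $\phi_z(v_i)$ or $\phi_z(v_i')$ lies in $W$. There are at most $T|W|=o(Tm)$ of these.
\item Those remaining pairs for which $(x,y)\in\mathcal I$, where $x$ is the image under $\phi_z$ of some hub of $i$, and $y$ is $\phi_z(v_i)$ or $\phi_z(v_i')$. Here $xy$ is an edge of $F_z$ with no endpoint in $W$. By \ref{B}, the pair $(x,y)$ determines $z$, and then $y$ determines $i$. So by~\eqref{eq:inacc2} there are $o(Tm)$ such pairs.
\end{itemize}
Let $(z,i)$ be a pair which was not discarded. Let $u$ be a hub of $i$, let $x=\phi_z(u)$, and let $y\in\{\phi_z(v_i),\phi_z(v_i')\}$. Then $x\in V_0$ and $(x,y)$ is accurate. As $xy$ is an edge, Observation~\ref{obs:rare} gives $\pi(x,y)\le m^{0.1}/D\le\theta$. By the first implication in~\eqref{eq:test}, we have $u\in R(z,y)$.

\medskip
It follows that $(1-o(1))Tm\ge m^{1-\gamma}T$ pairs are good, so we have constructed a $\gamma_2$-sketch. This contradicts Lemma~\ref{lem:nosketch}, and completes the proof of Proposition~\ref{prop:main}. \qed

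\section{Concluding remarks}\label{sec:concl}

We have shown that graphs of bounded degeneracy can have induced Ramsey number $n^{1+c}$ and induced size-Ramsey number $n^{2+c}$. Our proof gives degeneracy $5\cdot10^{13}+2$ and $c=5\cdot10^{-15}$. Both values could be improved with more care, but the encoding argument needs each tip to have many hubs. We do not know whether the theorem holds for $2$-degenerate graphs.

Our graph is not bipartite, because the two tips of a blade have the same hubs. This matters in Lemma~\ref{lem:nosketch}, where we only know that one of the two tips is spread over many vertices. We expect that this restriction can be removed.

\begin{conjecture}
Theorem~\ref{thm:main} holds with $H$ bipartite.
\end{conjecture}

The main problem which we do not settle is whether graphs of bounded \emph{degree} have linear induced Ramsey numbers. Large degrees enter our proof twice. The apex forces the host to contain many nearly edge-disjoint copies of $F$, and the hubs are few enough for their labels to be written down cheaply. For bounded degree graphs, the first of these steps is close to the conjecture of R\"odl and Szemer\'edi~\cite{RoSz} that their size-Ramsey numbers can be as large as $n^{1+c}$, which is still open. Nevertheless, we believe that the same phenomenon occurs.

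\begin{conjecture}
There are constants $\Delta$ and $c>0$ such that for all large enough $n$, some $n$-vertex graph $H$ of maximum degree at most $\Delta$ satisfies $\rind(H)\ge n^{1+c}$.
\end{conjecture}

\end{document}
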